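\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Boltzmann machines on the Nishimori line: arbitrary architectures and the optimal finite-size error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every finite weighted graph, the replica symmetric formula gives the quenched pressure of the Gaussian Ising spin glass on the Nishimori line up to an error $C\eps\log(2+1/\eps)$. Here $\eps$ is the largest coupling variance at a site, averaged over the sites, and $C$ is universal. The order of this error is optimal. For the deep Boltzmann machine the error is $O(\log N/N)$ uniformly in the depth, the layer sizes and the fields. At fixed parameters it is of exact order $\log N/N$ at the phase transition and $O(1/N)$ everywhere else.
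\end{abstract}

\textbf{keywords}: Deep Boltzmann machines, Nishimori line, Mean-field approximation, Finite-size corrections

\section{Introduction}
In a deep Boltzmann machine the spins are split into $K$ layers and only consecutive layers interact. Alberici, Camilli, Contucci and Mingione \cite{ACCM} solved this model on the Nishimori line. For fixed $K$ and layers of size proportional to $N$, they showed that the pressure converges to the value of a $K$-dimensional min-max problem.

More general limit theorems are known. They cover finite-rank interactions and general priors \cite{Reeves,CMX}, arbitrary interactions among finitely many groups \cite{BR}, variance profiles approximated by block-constant ones \cite{GKKZ}, and Kac potentials in the non-additive limit \cite{OOKac}. Off the Nishimori line, non-convex Ising models with finitely many species have recently been solved \cite{CIM,BM}. All these results rely on a low-dimensional structure of the interactions. For profiles with no such structure, Hachem \cite{Hachem} treats the Sherrington--Kirkpatrick model at sufficiently high temperature. Sharp finite-size results mostly concern a single species. El Alaoui, Krzakala and Jordan \cite{EKJ} computed the $1/N$ correction, but had to exclude the critical point and the ordered phase with spin-flip symmetry. Du and Huang \cite{DH} analyse the fluctuations at the critical point in zero field. Adaptive interpolation gives rates at all temperatures, but only small powers of $1/N$ (see e.g.\ \cite{BaM}).

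We prove a bound at finite $N$ that holds for all graphs, interaction strengths and fields, and whose order cannot be improved. It applies to machines of any depth, to lattices of high dimension, and to sparse graphs of diverging degree. To our knowledge, even the vanishing of the error is new in this generality. The same model describes the Bayes-optimal recovery of $N$ signs from noisy pairwise products, so the bound also determines the mutual information of that problem.

The proof is a maximum principle. We compare the pressure with a sum of explicit single-site functions and examine a point where the difference is largest. There the magnetizations are known and the susceptibilities are bounded, and a cavity inequality gives a contradiction. Working at a contact point is an idea from the Hamilton--Jacobi approach \cite{CMX,DM}. The single-site functions come from the decoupling of layers used in \cite{ACM,ACCM}. The new ingredients are the logarithmic barrier, a cavity inequality with universal constants, and a concavity property of the one-body system that makes concentration of the overlap unnecessary.

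Section \ref{s2} defines the model and states three theorems. Section \ref{s3} contains the tools, from the Nishimori identities to the cavity inequality. The theorems are proved in Section \ref{s4}, and Section \ref{s5} lists what remains open.

\section{Definitions and results}\label{s2}
Let $S=(s_{ij})_{i,j\le N}$ be a symmetric matrix with non-negative entries and zero diagonal, and let $\bh\in[0,\infty)^N$. For $\sigma\in\{-1,1\}^N$ set
\begin{equation}\label{H}
H(\sigma):=-\sum_{i<j}\tilde J_{ij}\sigma_i\sigma_j-\sum_i\tilde h_i\sigma_i,\qquad
\tilde J_{ij}\sim\mathcal N(s_{ij},s_{ij}),\quad \tilde h_i\sim\mathcal N(h_i,h_i),
\end{equation}
with independent coefficients. We write $\langle\cdot\rangle$ for the Gibbs average and
\[
\bar p:=\frac1N\E\log\sum_\sigma e^{-H(\sigma)},\qquad m_i:=\E\langle\sigma_i\rangle^2,\qquad m_{ij}:=\E\langle\sigma_i\sigma_j\rangle^2 .
\]
With $z$ a standard Gaussian variable, let
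\[
\psi(y):=\E\log2\cosh(y+\sqrt y\,z),\qquad F(y):=\E\tanh(y+\sqrt y\,z).
\]
Let $\bar\bx$ be the largest solution in $[0,1]^N$ of the consistency equation
\begin{equation}\label{CE}
x_i=F\big(h_i+(S\bx)_i\big),\qquad i=1,\dots,N .
\end{equation}
The replica symmetric pressure is
\begin{equation}\label{pRS}
p_{RS}:=\frac1N\Big[\sum_i\psi\big(h_i+(S\bar\bx)_i\big)+\frac{(\mathbf 1-\bar\bx,S(\mathbf 1-\bar\bx))}4-\frac{(\bar\bx,S\bar\bx)}2\Big].
\end{equation}
Lemma \ref{var} below expresses it as a maximum. Finally we set
\[
\eps_i:=\max_j s_{ij},\qquad \eps:=\frac1N\sum_i\eps_i .
\]

\begin{theorem}[Solution on an arbitrary graph]\label{T1}
There is a universal constant $C$ such that, for all $N$, $S\neq0$ and $\bh$,
\begin{equation}\label{main}
0\le\bar p-p_{RS}\le C\,\eps\log\Big(2+\frac1\eps\Big).
\end{equation}
If all the $h_i$ are positive, then also
\begin{equation}\label{mainh}
\bar p-p_{RS}\le\frac CN\sum_i\eps_i\log\Big(1+\frac{(S\bar\bx)_i}{h_i}\Big).
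\end{equation}
\end{theorem}

\begin{remark}\label{frob}
Both $N\bar p$ and $Np_{RS}$ are $1$-Lipschitz in each $s_{ij}$. Truncating the variances at a level $\delta>0$ therefore gives
\[
\bar p-p_{RS}\le C\delta\log(2+1/\delta)+\frac{\Tr S^2}{N\delta}.
\]
So the replica symmetric formula is asymptotically exact whenever $\Tr S^2=o(N)$. This is the analogue of the condition found by Basak and Mukherjee \cite{BaMu} for non-random couplings.
\end{remark}

The deep Boltzmann machine of \cite{ACCM} has layers $L_1,\dots,L_K$ of sizes $N_r=\alpha_rN$. For $i\in L_r$ and $j\in L_{r'}$ it has $h_i=h_r$ and $s_{ij}=\mu_{rr'}/N$, where $\mu$ is symmetric and $\mu_{rr'}=0$ unless $|r-r'|=1$. Put $M:=(\mu_{rr'}\alpha_{r'})_{r,r'}$ and let $\rho(M)$ be its spectral radius. By symmetry $\bar\bx$ takes a constant value $\bar x_r$ on $L_r$, and $p_{RS}$ does not depend on $N$. Hence $p_{RS}$ is the min-max value in \cite[Theorem 1]{ACCM}. With $\hat\mu:=\max_r\mu_{r,r+1}$, Theorem \ref{T1} gives
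\[
0\le\bar p-p_{RS}\le C\,\frac{\hat\mu}N\log\Big(2+\frac N{\hat\mu}\Big)
\]
for every depth, all form factors and all fields. The next result shows that the logarithm appears exactly at the phase transition.

\begin{theorem}[Finite-size error of the deep Boltzmann machine]\label{T2}
Fix $K\ge2$, positive $\alpha_r$ and $\mu_{r,r+1}$, and $\bh\ge0$. There are $c,C>0$, depending on these parameters, such that for all large $N$:
\begin{itemize}
\item[a)] if $\bh=0$ and $\rho(M)=1$, then $c\log N\le N(\bar p-p_{RS})\le C\log N$;
\item[b)] in every other case, $0\le N(\bar p-p_{RS})\le C$.
\end{itemize}
\end{theorem}

\begin{remark}
Take any number of disjoint copies of the complete bipartite graph on $n+n$ sites, with $s_{ij}=1/n$ and $\bh=0$. Then $\eps=1/n$, and part a) gives $\bar p-p_{RS}\ge c\,\eps\log(1/\eps)$ for large $n$. Thus \eqref{main} is optimal as $\eps\to0$.
\end{remark}

The last theorem identifies the order parameter.

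\begin{theorem}[Order parameter]\label{T3}
There is a universal constant $C$ such that, for all $N$, $S\ne0$ and $\bh$,
\begin{equation}\label{order}
\frac1N\sum_ih_i(m_i-\bar x_i)^2+\frac1N\sum_{i<j}s_{ij}(m_{ij}-\bar x_i\bar x_j)^2\le C\,\eps\log\Big(2+\frac1\eps\Big).
\end{equation}
In the setting of Theorem \ref{T2} with $\bh\ne0$, the magnetization and the overlap of every layer $L_r$ converge to $\bar x_r$ in $L^2(\E\langle\cdot\rangle)$.
\end{theorem}

The differentiability and invertibility assumptions of \cite[Theorem 1]{ACCM} are not needed here. For finitely many groups, a qualitative version of \eqref{order} under a uniqueness assumption is in \cite[Theorem 2]{BR}.

\section{Preliminary results}\label{s3}
Unless stated otherwise, $C$ denotes a universal constant that may change from line to line.

\subsection{Nishimori identities and correlation inequalities}
Let $\sigma^*$ be uniform on $\{-1,1\}^N$, and observe
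\[
Y_{ij}=Y_{ji}=s_{ij}\sigma_i^*\sigma_j^*+\sqrt{s_{ij}}\,Z_{ij}\quad(i<j),\qquad Y_i=h_i\sigma_i^*+\sqrt{h_i}\,Z_i,
\]
where the $Z$'s are independent standard Gaussians. Up to the gauge transformation $\sigma_i\mapsto\sigma_i\sigma_i^*$, the Gibbs measure of \eqref{H} is the law of $\sigma^*$ given $Y$. From now on $\langle\cdot\rangle$ refers to this posterior. The Nishimori identity says that $\sigma^*$ is exchangeable with the replicas $\sigma^1,\sigma^2,\dots$ \cite{Nishi}. We write $q_i:=\sigma_i^1\sigma_i^2$, so that $m_i=\E\langle q_i\rangle$ and $m_{ij}=\E\langle q_iq_j\rangle$.

Let $A$ range over sites and pairs of sites. Put $w_A=h_i$ or $s_{ij}$, and $\sigma_A=\sigma_i$ or $\sigma_i\sigma_j$, accordingly. We work with
\[
U(S,\bh):=2N(\bar p-\log2)-\sum_Aw_A .
\]
Equivalently $U=2\,\E\log\mathcal L$, where $\mathcal L$ is the likelihood ratio of $Y$ with respect to pure noise. The correlation identities of \cite{MNC} (see also \cite[Theorem 2.18]{CG}) read
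\begin{equation}\label{der}
\frac{\partial U}{\partial w_A}=m_A,\qquad
\frac{\partial^2U}{\partial w_A\partial w_{A'}}=\E\big(\langle\sigma_A\sigma_{A'}\rangle-\langle\sigma_A\rangle\langle\sigma_{A'}\rangle\big)^2 .
\end{equation}
So each $m_A\in[0,1]$ is non-decreasing in every parameter, and in particular $m_i\ge F(h_i)$. The Hessian is the expected entrywise square of a covariance matrix, so $U$ is jointly convex in $(S,\bh)$.

\subsection{One-body system on the Nishimori line}
For $t=\tanh(y+\sqrt y z)$ one has $F(y)=\E t=\E t^2$, $F'(y)=\E(1-t^2)^2$ and $2\psi'=1+F$ \cite[Section 3.2]{ACCM}. Define
\[
\chi(y):=F(y)-yF'(y),\qquad \Gamma(y):=\big(y+\tfrac32\big)F(y).
\]

\begin{lemma}\label{one}
On $[0,\infty)$ the following hold.
\begin{itemize}
\item[a)] $F$ is increasing and strictly concave, $F(y)\le y$, and $1-F(y)\le e^{-y/2}$.
\item[b)] $\chi$ is increasing and $F^2/4\le\chi\le F^2$.
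\item[c)] $\Gamma$ is concave and $1\le\Gamma'\le3/2$.
\end{itemize}
\end{lemma}

\begin{proof}
A Gaussian change of measure and the Fourier transform of $\sech$ give
\begin{equation}\label{fourier}
1-F(y)=e^{-y/2}\,\E\sech(\sqrt y z)=\frac12\int_\R e^{-y(1+k^2)/2}\sech\frac{\pi k}2\,dk .
\end{equation}
Together with $F'(0)=1$ this proves a). It also shows that $-F''\ge F'/2$. Hence $\chi'=-yF''\ge FF'/2$, which gives $\chi\ge F^2/4$. The Gaussian Poincar\'e inequality for $t$ reads $F-F^2\le yF'$, that is, $\chi\le F^2$.

For c), let $\nu$ be the probability measure with density proportional to $(1+k^2)\sech(\pi k/2)e^{-yk^2/2}$. By \eqref{fourier}, $-F''/F'=(1+\nu(k^2))/2$. Integrate by parts and use $\frac{\pi k}2\tanh\frac{\pi k}2=\sum_{j\ge1\text{ odd}}\frac{2k^2}{j^2+k^2}$:
\[
1=\nu\Big(yk^2+\frac{\pi k}2\tanh\frac{\pi k}2-\frac{2k^2}{1+k^2}\Big)\le\Big(y+\frac{\pi^2}4-2\Big)\nu(k^2)\le\Big(y+\frac12\Big)\nu(k^2).
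\]
Therefore
\[
-\frac{F''}{F'}\ge\frac{2y+3}{2(2y+1)}\ge\frac4{2y+3},
\]
where the last step is $(2y-1)^2\ge0$. This says that $\Gamma''=2F'+(y+\frac32)F''\le0$. Finally $\Gamma'(0)=3/2$ and $\Gamma'(\infty)=1$.
\end{proof}

We also set $f(y):=\int_0^yF=2\psi(y)-2\log2-y$ and $G(x):=\int_0^xF^{-1}$ for $x\in[0,1]$. Then $G(F(y))=yF(y)-f(y)$ and $U(0,\bh)=\sum_if(h_i)$.

\subsection{Decoupled system}
For $\lambda\ge0$ and $h>0$, the equation $x=F(h+\lambda x)$ has a unique solution $x=x(\lambda,h)$ in $(0,1)$, by concavity. Put $y:=h+\lambda x$ and $\chi:=\chi(y)$, and define
\[
\phi(\lambda,h):=\max_{0\le u\le1}\Big\{\frac\lambda2u^2+hu-G(u)\Big\},\qquad b(\lambda,h):=\log\frac yh,\qquad d:=-\partial_hb .
\]
The maximum is attained at $u=x$. The function $b$ will serve as a barrier. Since $y(1-\lambda F'(y))=h+\lambda\chi>0$, all these functions are smooth, and
\begin{equation}\label{phider}
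\partial_h\phi=x,\qquad\partial_\lambda\phi=\frac{x^2}2,\qquad\partial_\lambda b=\frac x{h+\lambda\chi},\qquad d=\frac{\lambda\chi}{h(h+\lambda\chi)} .
\end{equation}

\begin{lemma}\label{barrier}
For $\lambda\ge0$, $h>0$ and $u\ge-h/2$,
\begin{gather}
x-F(h)\le8hd,\label{b1}\\
\phi(\lambda,h+u)\le\phi(\lambda,h)+xu+\frac{xu^2}{2h},\qquad b(\lambda,h+u)\le b(\lambda,h)-du+\frac{2du^2}h,\label{b2}\\
2\lambda\,\partial_\lambda b+\big(\lambda\Gamma'(y)-h-\tfrac32\big)d\ge\frac{\lambda x}{2h}.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
Concavity and Lemma \ref{one}b) give $x-F(h)\le\lambda xF(h)/h\le\lambda x^2/h\le4\lambda\chi/h$. Also $x-F(h)\le1$ and $hd\ge\frac12\min(1,\lambda\chi/h)$. This proves \eqref{b1}.

We have $\partial_hx=yF'(y)/(h+\lambda\chi)\le x/h$, so $x/h$ is non-increasing in $h$. Integrating $\partial_h\phi=x$ gives the first bound in \eqref{b2}. The quantity $h^2d=h\lambda\chi/(h+\lambda\chi)$ is non-decreasing in $h$, because $\chi$ is. Hence $b(\lambda,h+u)-b(\lambda,h)\le-dhu/(h+u)$, which gives the second bound.

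Finally, $\lambda\Gamma'(y)-h-\frac32=2\lambda x-(y+\frac32)(h+\lambda\chi)/y$. By \eqref{phider}, the left side of \eqref{b3} equals
\[
\frac\lambda h\Big(2x-\frac{(y+\frac32)\chi}y\Big).
\]
Lemma \ref{one} gives $(y+\frac32)\chi\le x\,\Gamma(y)\le\frac32xy$, and \eqref{b3} follows.
\end{proof}

The map $\bx\mapsto F(\bh+S\bx)$ is monotone, and its iterates from $\mathbf 1$ decrease to $\bar\bx$. So $\bar\bx$ dominates every subsolution of \eqref{CE}, is non-decreasing in $(S,\bh)$, and is the limit of $\bar\bx(S,\bh+\delta\mathbf 1)$ as $\delta\downarrow0$. Let
\[
\Phi(\bx):=\frac12(\bx,S\bx)+(\bh,\bx)-\sum_iG(x_i),\qquad V(S,\bh):=\max_{\bx\in[0,1]^N}\Phi(\bx).
\]

\begin{lemma}\label{var}
We have $V=\Phi(\bar\bx)$ and $2N(\bar p-p_{RS})=U-V$. If $\bh>0$ and $\lambda_i:=(S\bar\bx)_i/\bar x_i$, then $x(\lambda_i,h_i)=\bar x_i$ and $V=\sum_i\phi(\lambda_i,h_i)$.
\end{lemma}

\begin{proof}
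Let $\bh>0$, so that $\bar\bx>0$. Equation \eqref{CE} says that $x(\lambda_i,h_i)=\bar x_i$. Summing $2x_ix_j\le\frac{\bar x_j}{\bar x_i}x_i^2+\frac{\bar x_i}{\bar x_j}x_j^2$ against $s_{ij}$ gives
\begin{equation}\label{schur}
(\bx,S\bx)\le\sum_i\lambda_ix_i^2,
\end{equation}
with equality at $\bar\bx$. Hence $\Phi(\bx)\le\sum_i\phi(\lambda_i,h_i)=\Phi(\bar\bx)$. By continuity, $V=\Phi(\bar\bx)$ also for $\bh\ge0$. Finally $\Phi(\bar\bx)=\sum_if(h_i+(S\bar\bx)_i)-\frac12(\bar\bx,S\bar\bx)$, and by \eqref{pRS} this equals $2N(p_{RS}-\log2)-\sum_Aw_A$.
\end{proof}

\subsection{Cavity inequality}
In this subsection $S$ is fixed, and $\bm(\bh)=(m_j)_j$ is viewed as a function of the field.

\begin{proposition}\label{cavity}
There is a universal constant $C_0$ with the following property. Let $\bs=(s_j)_j:=(s_{ij})_j$ be the $i$-th row of $S$, and let $\bh>0$ satisfy $\bh\ge\bs$. Put $\Theta_i:=(\bs,\bm(\bh+2\bs)-\bm(\bh-\bs))$. Then
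\begin{equation}\label{cav}
\sum_js_{ij}m_{ij}+\big(h_i+\tfrac32\big)m_i\le\Gamma\big(h_i+(S\bm)_i\big)+C_0\Big(\Theta_i+\sum_j\frac{s_{ij}^2m_j}{h_j}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the field.} Let $\bm^\circ$ refer to the system with site $i$ deleted, and put $\beta(u):=(\bs,\bm^\circ(\bh+u\bs))$. Revealing $\sigma_i^*$ turns $Y_{ij}$ into an observation of $\sigma_j^*$ of strength $s_j$. Hence $m_j(\bh-\bs)\le m_j^\circ(\bh)$ for $j\ne i$. Also $m_j^\circ\le m_j$ at every field, by \eqref{der}. It follows that
\begin{equation}\label{sandwich}
\beta(2)-\beta(0)\le\Theta_i,\qquad\beta(2)\le(S\bm(\bh))_i+\Theta_i .
\end{equation}
Since $\beta$ is non-decreasing, we can fix $u\in[0,1]$ with $\beta'(u)\le\Theta_i$. The left side of \eqref{cav} is non-decreasing in the field, so it suffices to bound it at $\bh':=\bh+u\bs$. We work at this field from now on. Note that $h_i'=h_i$.

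Let $\G$ be generated by the observations that do not involve $i$. For $j\neq i$ define
\[
c_j:=\E[\sigma_j^*|\G],\qquad\delta_j:=\E[\sigma_j^*|Y,\sigma_i^*]-c_j,
\]
and let
\[
B:=\sum_js_jc_j^2,\qquad\tau:=h_i+B,\qquad X:=\sum_js_jc_j(\sigma_j^*-c_j).
\]
Then $\E B=\beta(u)$ and $\E[X|\G]=0$. By orthogonality of martingale increments,
\begin{equation}\label{delta}
\E\sum_js_j\delta_j^2=\beta(u+1)-\beta(u)\le\Theta_i .
\end{equation}

\emph{Step 2: the variance of $X$.} Let $g_j:=s_jc_j/\sqrt{h_j'}$, let $\partial_k:=\partial/\partial Z_k$, and let $\Sigma$ be the covariance matrix of $\sigma^*$ given $\G$. Then $\partial_kg_j=s_j\Sigma_{jk}\sqrt{h_k'/h_j'}$. Since $\sigma_j^*=Y_j/h_j'-Z_j/\sqrt{h_j'}$, the variable $X+\sum_j(Z_jg_j-\partial_jg_j)$ is $\G$-measurable, hence orthogonal to $X$. Two Gaussian integrations by parts (the second-order Stein formula \cite{BZ}) give
\[
\E X^2\le\E\Big(\sum_j(Z_jg_j-\partial_jg_j)\Big)^2=\E\sum_jg_j^2+\E\sum_{j,k}\partial_kg_j\,\partial_jg_k=\sum_j\frac{s_j^2m_j^\circ(\bh')}{h_j'}+\beta'(u).
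\]
The last equality uses \eqref{der}. As $m_j^\circ(\bh')\le m_j(\bh+2\bs)$ and $s_j\le h_j\le h_j'$, we obtain
\begin{equation}\label{X}
\E X^2\le\sum_j\frac{s_j^2m_j(\bh)}{h_j}+2\Theta_i .
\end{equation}

\emph{Step 3: the cavity estimator.} Let $\hat\sigma:=\tanh(Y_i+\sum_jY_{ij}c_j)$ and $D:=\langle\sigma_i\rangle-\hat\sigma$. We claim that
\begin{equation}\label{D}
(1+\tau)\,\E[D^2|\G]\le50\,\E\Big[\sum_js_j\delta_j^2\,\Big|\,\G\Big].
\end{equation}
Condition on $\G$. The vector $W:=\sigma_i^*\big(Y_i/\sqrt{h_i},(Y_{ij}/\sqrt{s_j})_{j:s_j>0}\big)$ equals $(\sqrt{h_i},(\sqrt{s_j}\sigma_j^*)_j)$ plus a standard Gaussian vector, and it is independent of $\sigma_i^*$. Let $\nu$ be its density. Let $\gamma$ be the Gaussian density with identity covariance and mean $v:=(\sqrt{h_i},(\sqrt{s_j}c_j)_j)$, so that $|v|^2=\tau$. Put $r:=\sqrt{\nu/\gamma}$. Since $\nabla\log(\nu/\gamma)(W)=(0,(\sqrt{s_j}\delta_j)_j)$,
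\begin{equation}\label{fisher}
4\int|\nabla r|^2\gamma=\E\Big[\sum_js_j\delta_j^2\,\Big|\,\G\Big].
\end{equation}
Write $\nu_\pm(w)=\nu(\pm w)$, and likewise for $\gamma$ and $r$. The observed vector $w=\sigma_i^*W$ has density $(\nu_++\nu_-)/2$, and
\[
\langle\sigma_i\rangle=\frac{\nu_+-\nu_-}{\nu_++\nu_-},\qquad\hat\sigma=\frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-}=\tanh(v,w).
\]
By Cauchy--Schwarz, $(r_++r_-)^2\le(\nu_++\nu_-)(1/\gamma_++1/\gamma_-)$. With $\bar r:=\int r\gamma$ we get
\begin{align*}
\E[D^2|\G]&=2\int\frac{\gamma_+^2\gamma_-^2(r_+^2-r_-^2)^2}{(\nu_++\nu_-)(\gamma_++\gamma_-)^2}
\le2\int\frac{\gamma_+\gamma_-}{\gamma_++\gamma_-}(r_+-r_-)^2\\
&\le4\int\big(1-\tanh(v,w)\big)(r-\bar r)^2\gamma .
\end{align*}
Under $\gamma$ we have $(v,w)=\tau+\sqrt\tau z$, where $z$ is the standard Gaussian coordinate along $v$. Treating $z\ge-\sqrt\tau/2$ and $z<-\sqrt\tau/2$ separately gives
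\[
(1+\tau)\big(1-\tanh(\tau+\sqrt\tau z)\big)\le2+8z^2 .
\]
For $g=r-\bar r$, integration by parts gives $\int z^2g^2\gamma\le2\int g^2\gamma+4\int|\nabla g|^2\gamma$, and the Poincar\'e inequality gives $\int g^2\gamma\le\int|\nabla g|^2\gamma$. So $\int(2+8z^2)g^2\gamma\le50\int|\nabla r|^2\gamma$, and \eqref{fisher} proves \eqref{D}.

\emph{Step 4: conclusion.} We have $t:=\sigma_i^*\hat\sigma=\tanh(\tau+X+\sqrt\tau z)$, with $z$ standard Gaussian and independent of $(\G,\sigma^*)$. Moreover
\[
\E[\langle\sigma_i\rangle^2|\G]=\E[2t-t^2|\G]+\E[D^2|\G].
\]
Let $k(X):=\E_z(2t-t^2)$, so that $k(0)=F(\tau)$. We claim that
\[
|k(X)-k(0)-k'(0)X|\le\frac{CX^2}{1+\tau}.
\]
Indeed $k$, $k'$ and $k''$ are uniformly bounded, which settles the case $\tau\le1$. If $|X|\le\tau/2$, then $|k''(X)|\le C\,\E_z(1-t^2)\le Ce^{-\tau/32}$, and Taylor's formula applies. If $\tau\ge1$ and $|X|>\tau/2$, the left side is at most $C|X|\le2CX^2/\tau$. Put $T:=X^2+\sum_js_j\delta_j^2$. Using $\E[X|\G]=0$ and \eqref{D}, we find
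\begin{equation}\label{onepoint}
\big(\tau+\tfrac32\big)\E[\langle\sigma_i\rangle^2|\G]\le\Gamma(\tau)+C\,\E[T|\G].
\end{equation}
Next, $\langle\sigma_i\sigma_j\rangle=\langle\sigma_i\rangle c_j+\E[\sigma_i^*\delta_j|Y]$, and $\sum_js_jc_j\E[\sigma_i^*\delta_j|Y]=\E[\sigma_i^*X|Y]$. Hence
\[
\sum_js_jm_{ij}\le\E\big[B\langle\sigma_i\rangle^2\big]+2\,\E\big[(t+\sigma_i^*D)X\big]+\E\sum_js_j\delta_j^2 .
\]
Here $\E[tX]\le\E X^2$, because $\tanh$ is $1$-Lipschitz and $\E[X\tanh(\tau+\sqrt\tau z)]=0$. Also $2\,\E|DX|\le\E D^2+\E X^2$. So the last two terms are at most $C\,\E T$. By \eqref{onepoint} and Jensen's inequality,
\[
\sum_js_jm_{ij}+\big(h_i+\tfrac32\big)m_i\le\E\,\Gamma(\tau)+C\,\E T\le\Gamma\big(h_i+\beta(u)\big)+C\,\E T .
\]
We conclude by \eqref{sandwich}, \eqref{delta}, \eqref{X} and $\Gamma'\le3/2$.
\end{proof}

\section{Proofs}\label{s4}

\subsection{Proof of Theorem \ref{T1}}
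By Lemma \ref{var} we have to estimate $U-V$. Isolated sites do not contribute to it, and deleting them does not increase $N\eps\log(2+1/\eps)$. So we assume that every $\eps_i$ is positive.

\paragraph{Lower bound.} This is the Gibbs--Bogoliubov inequality of Okuyama and Ohzeki \cite{OO}. Let $\mathbf y:=\bh+S\bar\bx$. At the point $(0,\mathbf y)$ the spins are independent, with $m_i=\bar x_i$ and $m_{ij}=\bar x_i\bar x_j$. Convexity of $U$ gives
\[
U(S,\bh)\ge\sum_if(y_i)+\frac12(\bar\bx,S\bar\bx)+(\bh-\mathbf y,\bar\bx)=\Phi(\bar\bx)=V(S,\bh).
\]

\paragraph{Upper bound.} We split each edge into two half-edges with separate weights, and maximize over these weights as well as over the field.

\begin{proposition}\label{comparison}
There is a universal constant $\kappa$ with the following property. Let $\eps_1,\dots,\eps_N>0$ and $\bh>0$. Let $\ell_{ij}\ge0$, for $i\ne j$, satisfy $s_{ij}:=\sqrt{\ell_{ij}\ell_{ji}}\le\min(\eps_i,\eps_j)$. Put $\lambda_i:=\sum_j\ell_{ij}$ and $\Psi_i:=\phi+\kappa\eps_ib$. Then
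\[
\mathcal E(\ell,\bh):=U(S,\bh)-\sum_i\Psi_i(\lambda_i,h_i)\le0 .
\]
\end{proposition}

\begin{proof}
Let $C_1:=37C_0$ and fix $\kappa>\max(32,3C_1)$. If $\ell=0$, then $\mathcal E=0$. This covers $N=1$, and we proceed by induction on $N$. Fix $0<\eta\le\min_i\eps_i$. Suppose that $\mathcal E$ has a positive supremum over the admissible $\ell$ and the fields $\bh\ge\eta\mathbf 1$. We derive a contradiction.

\emph{Step 1: the supremum is attained.} We have
\begin{equation}\label{coercive}
\Psi_i(\lambda,h)\ge f(h)+\frac\lambda2F(h)^2,\qquad U(S,\bh)\le\sum_if(h_i)+\sum_{i<j}s_{ij}.
\end{equation}
So the supremum is finite and $\ell$ stays bounded along a maximizing sequence.

Suppose that $h_j\to\infty$ along a subsequence. Let $(\ell',\bh')$ be the system on the sites $i\ne j$ with the restricted weights and with $h_i'=h_i+s_{ij}$. We always have $|m_i-m_{ij}|\le\E\langle1-q_j\rangle\le1-F(h_j)$. Converting the edges at $j$ into fields along a segment, \eqref{der} gives
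\[
U(S,\bh)=U(S',\bh')+f(h_j)+o(1).
\]
For $i\ne j$, the inequality $2s_{ij}u\le\ell_{ij}u^2+\ell_{ji}$ gives $\phi(\lambda_i',h_i')\le\phi(\lambda_i,h_i)+\ell_{ji}/2$. Also $b(\lambda_i',h_i')\le b(\lambda_i,h_i)$, by \eqref{phider}. Finally $\Psi_j(\lambda_j,h_j)\ge f(h_j)+\lambda_j/2-o(1)$, by \eqref{coercive}. Adding up, $\mathcal E(\ell,\bh)\le\mathcal E(\ell',\bh')+o(1)\le o(1)$, which is impossible. So a maximizer $(\ell,\bh)$ exists.

From now on all quantities are evaluated at this maximizer, and $x_i,y_i,d_i$ denote the values of $x,y,d$ at $(\lambda_i,h_i)$. The set $I:=\{i:\lambda_i>0\}$ is not empty, since $\mathcal E>0$.

\emph{Step 2: variation of the weights.} Define $a_i>0$ by
\begin{equation}\label{a}
a_i^2:=2\,\partial_\lambda\Psi_i(\lambda_i,h_i)=x_i^2+2\kappa\eps_i\,\partial_\lambda b(\lambda_i,h_i).
\end{equation}
If $s_{ij}=0$, then $\ell_{ij}=\ell_{ji}=0$, because each $\Psi_i$ is strictly increasing in $\lambda$. Let $s_{ij}>0$. Varying $\ell_{ij}$ and $\ell_{ji}$ with their product fixed gives $\ell_{ij}a_i^2=\ell_{ji}a_j^2$, that is, $\ell_{ij}a_i=s_{ij}a_j$. Decreasing both by a common factor gives $s_{ij}m_{ij}\ge\ell_{ij}a_i^2$. Summing over $j$,
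\begin{equation}\label{edge}
(S\mathbf a)_i=\lambda_ia_i,\qquad\sum_js_{ij}m_{ij}\ge\lambda_ia_i^2 .
\end{equation}

\emph{Step 3: variation of the field.} Let $j\in I$, so that $d_j>0$. Increasing $h_j$ gives $m_j\le x_j-\kappa\eps_jd_j$. Since $m_j\ge F(h_j)$, \eqref{b1} yields $\kappa\eps_jd_j\le8h_jd_j$. Thus $h_j\ge4\eps_j>\eta$, so $h_j$ can also be decreased, and
\begin{equation}\label{field}
m_j=x_j-\kappa\eps_jd_j,\qquad\kappa\eps_jd_j\le x_j .
\end{equation}
Let $i\in I$ and let $\bs$ be the $i$-th row of $S$, which is supported on $I$. For $u\ge-2$ the field $\bh+u\bs$ is admissible, and $us_{ij}\ge-h_j/2$. By maximality, \eqref{b2} and \eqref{field}, the convex function $g(u):=U(S,\bh+u\bs)-U(S,\bh)-u(\bs,\bm)$ satisfies
\[
0\le g(u)\le3u^2Q_i,\qquad Q_i:=\sum_j\frac{s_{ij}^2x_j}{h_j}.
\]
Consequently $\Theta_i=g'(2)-g'(-1)\le g(4)/2+g(-2)\le36Q_i$.

\emph{Step 4: the contradiction.} For $j\in I$ put $\tilde m_j:=m_j+C_1\eps_jx_j/h_j$. Combine Proposition \ref{cavity} with \eqref{edge}, and use $m_j\le x_j$, $s_{ij}\le\eps_j$ and $\Gamma'\ge1$. For every $i\in I$ this gives
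\[
\lambda_ia_i^2+\big(h_i+\tfrac32\big)m_i\le\Gamma\big(h_i+(S\bm)_i\big)+C_1Q_i\le\Gamma\big(h_i+(S\tilde\bm)_i\big).
\]
Choose $i\in I$ that maximizes $\tilde m_i/a_i$. By \eqref{edge}, $(S\tilde\bm)_i\le\lambda_i\tilde m_i$. We now drop the index $i$, except in $\eps_i$. Since $\Gamma$ is increasing and concave,
\[
\lambda a^2+\big(h+\tfrac32\big)m\le\Gamma(y)+\lambda\Gamma'(y)(\tilde m-x),\qquad\Gamma(y)=\lambda x^2+\big(h+\tfrac32\big)x .
\]
Inserting \eqref{a} and \eqref{field}, we obtain
\[
\kappa\eps_i\Big[2\lambda\,\partial_\lambda b+\big(\lambda\Gamma'(y)-h-\tfrac32\big)d\Big]\le\frac32\,C_1\eps_i\,\frac{\lambda x}h .
\]
By \eqref{b3} this forces $\kappa\le3C_1$, a contradiction. As $\eta$ was arbitrary, the proposition is proved.
\end{proof}

For $\bh>0$, apply Proposition \ref{comparison} with $\ell_{ij}=s_{ij}\bar x_j/\bar x_i$. By Lemma \ref{var},
\begin{equation}\label{UV}
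U-V\le\kappa\sum_i\eps_i\log\Big(1+\frac{(S\bar\bx)_i}{h_i}\Big),
\end{equation}
which is \eqref{mainh}.

\paragraph{Proof of \eqref{main}.} Both $U$ and $V$ are non-decreasing and $1$-Lipschitz in each parameter. Replacing each $h_i$ by $h_i+\eps_i$ therefore changes $U-V$ by at most $N\eps$, and we may assume $h_i\ge\eps_i$. It remains to cut off large values of $\beta_i:=(S\bar\bx)_i>0$. Set
\[
\Lambda:=4+\frac1\eps,\qquad\mathcal B:=\{i:\beta_i>\Lambda\},\qquad s_{ij}':=s_{ij}\min\Big\{1,\frac\Lambda{\min(\beta_i,\beta_j)}\Big\}.
\]
Only the edges inside $\mathcal B$ are changed. Let $\bar\bx'\le\bar\bx$ be the largest solution of \eqref{CE} for $S'$.

Note that $F(\Lambda/2)>1/2$, so $\bar x_j\le2\bar x_i$ whenever $i\in\mathcal B$. Also $s_{ij}'\le\Lambda s_{ij}(1/\beta_i+1/\beta_j)$. Hence $\sum_{i\in\mathcal B}(S'\bar\bx)_i\le\Lambda|\mathcal B|+2\Lambda N$, and therefore $\sum_i(S'\bar\bx')_i\le3\Lambda N$. Apply \eqref{UV} to $S'$, with the same $\eps_i$, and use Jensen's inequality:
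\begin{equation}\label{trunc}
U(S',\bh)-V(S',\bh)\le\kappa N\eps\log(1+3\Lambda/\eps).
\end{equation}

Next, $(S'\bar\bx)_i\ge\min(\beta_i,\Lambda)$. By concavity of $F$ and $F(\Lambda/2)>1/2$, the vector $\bar\bx/2$ is a subsolution for $S'$. So $\bar\bx'\ge\bar\bx/2$, and thus $\bar x_i'\ge F(\Lambda/2)$ on $\mathcal B$. Let $\Delta:=\sum_{i<j}(s_{ij}-s_{ij}')$. Evaluate $\Phi$ at the vector that equals $1$ on $\mathcal B$ and $\bar\bx'$ elsewhere. This gives
\[
V(S,\bh)\ge V(S',\bh)+\Delta-N\big[G(1)-G(F(\Lambda/2))\big].
\]
By Lemma \ref{one}a), the bracket equals $\int_{\Lambda/2}^\infty yF'(y)\,dy\le(\Lambda/2+2)e^{-\Lambda/4}\le C\eps$. Since $U(S,\bh)\le U(S',\bh)+\Delta$, the bound \eqref{main} follows from \eqref{trunc}. \qed

\subsection{Proof of Theorem \ref{T2}}
In this subsection the constants depend on the parameters of the machine. The upper bound in a) and the lower bound in b) are contained in Theorem \ref{T1}. The matrix $M$ is similar to a symmetric matrix, and $S$ has the same non-zero eigenvalues as $M$.

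We begin with a second moment identity. Consider the system in zero field on a set of sites $W$, with variances $ts_{ij}$. Let $\xi_r:=N_r^{-1/2}\sum_{i\in W\cap L_r}q_i$, so that $(\bq,S\bq)\le\rho(M)|\xi|^2$. Let $\E_0$ denote expectation under pure noise, and $\E_{u}$ expectation over uniform $\bq\in\{-1,1\}^W$. Gaussian integration and the sub-Gaussian property of the $\xi_r$ give, for any function $g$ and $0\le\theta<1$,
\begin{equation}\label{second}
\E_0\big[\mathcal L^2\langle g(\bq)\rangle\big]=\E_u\big[g(\bq)e^{t(\bq,S\bq)/2}\big],\qquad\E_ue^{\theta|\xi|^2/2}\le(1-\theta)^{-K/2}.
\end{equation}

\paragraph{The case $\bh=0$, $\rho(M)<1$.} Here $V\ge\Phi(0)=0$. By Jensen's inequality and \eqref{second}, $U\le2\log\E_0\mathcal L^2\le-K\log(1-\rho(M))$.

\paragraph{The case $\bh=0$, $\rho(M)=1$.} Now $V=0$, because $G(x)\ge x^2/2$. We bound $U$ from below by counting cycles, in the spirit of \cite{ALR}. For $t<1$ we have $|\xi|^6\le C(1-t)^{-3}e^{(1-t)|\xi|^2/4}$. By Cauchy--Schwarz and \eqref{second},
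\begin{equation}\label{third}
\E\langle|\xi|^3\rangle=\E_0\big[\mathcal L\langle|\xi|^3\rangle\big]\le\E_0\big[\mathcal L^2\langle|\xi|^6\rangle\big]^{1/2}\le C(1-t)^{-K}.
\end{equation}
Write $m_{ij}^W$ for the correlations of the system on $W$, with $m_{jj}^W=1$. Let $i\ne j$ be in $W$, and suppose that $W':=W\setminus\{i\}$ contains at least half of every layer. Put
\[
\zeta:=\sum_{k\in W'}Y_{ik}\langle\sigma_k\sigma_j\rangle_{W'},\qquad A_j:=t\sum_{k\in W'}s_{ik}\sigma_k^*\langle\sigma_k\sigma_j\rangle_{W'} .
\]
The posterior mean is the best estimator of $\sigma_i^*\sigma_j^*$, so
\[
m_{ij}^W\ge2\,\E[\sigma_i^*\sigma_j^*\zeta]-\E\zeta^2=t\sum_{k\in W'}s_{ik}m_{kj}^{W'}-\E A_j^2 .
\]
By symmetry, $\E A_j^2$ depends on $j$ only through its layer. The average of $A_j^2$ over that layer is the Gibbs average of a product of three overlaps, those of $(\sigma^*,\sigma^1)$, $(\sigma^*,\sigma^2)$ and $(\sigma^1,\sigma^2)$. Each is at most $CN^{-1/2}|\xi|$, with $\xi$ computed for the corresponding pair. H\"older's inequality, the Nishimori identity and \eqref{third} give $\E A_j^2\le CN^{-3/2}(1-t)^{-K}$.

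Let $n:=\lfloor N^{1/(2K+4)}\rfloor$ and $t\le1-1/n$. Iterate the last inequality $n$ times, starting from the full system. The entries of $S^l\mathbf 1$ are those of $M^l\mathbf 1$, so they are bounded uniformly in $l$. We obtain
\[
m_{ij}\ge\sum_{l=1}^nt^l\omega_l(i,j)-CN^{-3/2}n^{K+1},
\]
where $\omega_l(i,j)$ is the total $S$-weight of the self-avoiding paths of $l$ steps from $i$ to $j$. The sum $\sum_{i,j}s_{ij}\omega_l(i,j)$ is the weight of the closed walks of $l+1$ steps with no repeated site. Grouping closed walks by their sequence of layers shows that it is at least $(1-Cn/N)^{n+1}\Tr S^{l+1}$. For odd $l$ and large $N$ this is at least $1/2$. Since $\sum_{i,j}s_{ij}\le CN$ and $N^{-1/2}n^{K+1}\to0$, \eqref{der} gives
\[
U(S,0)\ge\frac12\int_0^{1-1/n}\sum_{i,j}s_{ij}m_{ij}(tS)\,dt\ge\frac14\sum_{l\le n,\ l\text{ odd}}\frac{(1-1/n)^{l+1}}{l+1}-o(1)\ge c\log N .
\]

\paragraph{The case $\bh\ne0$ or $\rho(M)>1$.} All the $\bar x_r$ are positive. If $\bh\ne0$, this follows from \eqref{CE} because the chain of layers is connected. If $\rho(M)>1$, a small multiple of the Perron vector of $M$ is a subsolution. Put
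\[
\lambda_r:=\frac{(M\bar\bx)_r}{\bar x_r},\qquad v_r:=\frac{\lambda_r}2\bar x_r^2+h_r\bar x_r-G(\bar x_r),
\]
so that $V=\sum_rN_rv_r$. Let $S^\sharp$ have off-diagonal entries $\lambda_r/N_r$ inside each layer $L_r$, and zero entries elsewhere. Let $\hat q_r$ be the overlap of $L_r$. As in \eqref{schur}, $(\bq,S\bq)\le\sum_rN_r\lambda_r\hat q_r^2=(\bq,S^\sharp\bq)+\sum_r\lambda_r$. Integrating \eqref{der} along the segment from $S$ to $S^\sharp$ gives
\[
U(S,\bh)\le U(S^\sharp,\bh)+\frac12\sum_r\lambda_r .
\]
The layers are independent under $S^\sharp$. So it suffices to show that $U\le nv+C$ for a single complete graph on $n=N_r$ sites, with parameters $(\lambda,h,x,v)=(\lambda_r,h_r,\bar x_r,v_r)$. If $h>0$, this is Proposition \ref{comparison} with $\ell_{ij}=\eps_i=\lambda/n$.

Let $h=0$ and $y:=\lambda x$. We return to the gauge \eqref{H} and write $\hat m:=\frac1n\sum_i\sigma_i$. By spin-flip symmetry, restricting the partition function to $\hat m\ge0$ costs at most a factor $2$. We use Guerra's interpolation \cite{Guerra} to replace the centered part of the couplings by independent fields $\sqrt y z_i$. Its derivative is $\frac{\lambda n}4[(1-x)^2-\E\langle(\hat q-x)^2\rangle]\le\frac{\lambda n}4(1-x)^2$. Completing the square in the ferromagnetic term, we get
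\begin{equation}\label{guerra}
U\le nv+C+2\,\E\log\big\langle\mathbf 1_{\hat m\ge0}\,e^{\lambda n(\hat m-x)^2/2}\big\rangle_0,
\end{equation}
where $\langle\cdot\rangle_0$ is the product measure with fields $\theta_i:=y+\sqrt yz_i$. For $0\le\hat m\le1$,
\[
e^{\lambda n(\hat m-x)^2/2}\le C\sqrt n\int_{-y}^\lambda e^{nu(\hat m-x)-nu^2/(2\lambda)}\,du .
\]
The Gibbs average in \eqref{guerra} is therefore at most $C\sqrt n\int_{-y}^\lambda e^{n\varphi(u)+|u|\sqrt n\,\Xi}\,du$, where
\begin{gather*}
\varphi(0)=0,\qquad\varphi'(u)=\E\tanh(\theta_1+u)-x-u/\lambda,\\
\Xi:=\sup_{|u|\le\lambda}\Big|\frac1{\sqrt n}\sum_i\big(\tanh(\theta_i+u)-\E\tanh(\theta_i+u)\big)\Big| .
\end{gather*}
Bounding the supremum by the $H^1$ norm in $u$ gives $\E\,\Xi^2\le C$. The function $\varphi'$ vanishes at $-y$ and at $0$. It is strictly concave on $(-y,\infty)$, because $\tanh''$ is odd and negative on $(0,\infty)$, while $\theta_1+u$ is Gaussian with positive mean. Hence $\varphi''(0)<0$, and $\varphi(u)\le-cu^2$ on $[-y,\lambda]$. So the Gibbs average is at most $Ce^{C\Xi^2}$, and \eqref{guerra} gives $U\le nv+C$. \qed

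\subsection{Proof of Theorem \ref{T3}}
We first show that $\Phi$ has a non-degenerate maximum. Let $\bh>0$ and $\beta_i:=(S\bar\bx)_i$, and put $R(t):=F^{-1}(t)/t$. By \eqref{schur},
\[
V-\Phi(\bx)\ge\sum_i\int_{\bar x_i}^{x_i}\Big[t\big(R(t)-R(\bar x_i)\big)+\frac{h_i}{\bar x_i}(t-\bar x_i)\Big]dt .
\]
At $t=F(y)$, Lemma \ref{one} gives $R'=\chi/(t^2F')\ge R/4$. So $R$ is increasing and $|R(t)-R(\bar x_i)|\ge R(\bar x_i)|t-\bar x_i|/5$. Also $R(\bar x_i)\ge\beta_i/\bar x_i$. With $\theta_i:=x_i/\bar x_i$, integration gives
\begin{equation}\label{strong}
V-\Phi(\bx)\ge\sum_i\Big(\frac{h_i}2+\frac{\beta_i(1+\theta_i)}{30}\Big)(x_i-\bar x_i)^2 .
\end{equation}
If $\theta_j\le\theta_i$, then $x_j^2\le\theta_i\bar x_j$, and so
\[
(x_ix_j-\bar x_i\bar x_j)^2\le2\theta_i\bar x_j(x_i-\bar x_i)^2+2\bar x_i(x_j-\bar x_j)^2 .
\]
Write $x_A$ for $x_i$ or $x_ix_j$. It follows that
\[
V-\Phi(\bx)\ge\frac1{60}\sum_Aw_A(x_A-\bar x_A)^2 .
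\]
By continuity this holds for all $\bh\ge0$, and so does \eqref{strong} with $\theta_i$ dropped.

Now put $u_A:=(m_A-\bar x_A)/30$ and $w_A':=w_A(1+u_A)\in[0,2w_A]$. The last inequality, the convexity of $U$ and the bound $U\ge V$ give
\[
V(w')\le V(w)+\sum_Aw_A\big(u_A\bar x_A+15u_A^2\big),\qquad U(w')\ge V(w)+\sum_Aw_Au_Am_A .
\]
Subtracting, $\sum_Aw_A(m_A-\bar x_A)^2\le60\,(U(w')-V(w'))$. Theorem \ref{T1} at $w'$ proves \eqref{order}.

Consider now the deep Boltzmann machine with $\bh\ne0$, so that every $\beta_i$ is bounded below. Let $S^u$ be obtained from $S$ by adding couplings of variance $u/N_r$ inside $L_r$. By convexity and by \eqref{strong},
\[
U(S^u,\bh)\ge V+\frac u2\big(N_r\E\langle\hat q_r^2\rangle-1\big),\qquad V(S^u,\bh)\le V+N_r\Big(\frac u2\bar x_r^2+Cu^2\Big),
\]
with $C$ depending on the parameters. Apply Theorem \ref{T1} to $S^u$, let $N\to\infty$, and then let $u\downarrow0$. This gives $\limsup_N\E\langle\hat q_r^2\rangle\le\bar x_r^2$. Hence $\hat q_r\to\bar x_r$ in $L^2$ as soon as $\E\langle\hat q_r\rangle\to\bar x_r$.

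By \eqref{order}, the latter holds in every layer with $h_r>0$. Again by \eqref{order}, $\E\langle\hat q_r\hat q_{r\pm1}\rangle\to\bar x_r\bar x_{r\pm1}$. Since $\bar x_r>0$, convergence passes from each layer to its neighbours, and so to all layers. By the Nishimori identity, the magnetization of $L_r$ in the model \eqref{H} has the same law as $\hat q_r$. \qed

\section{Conclusions and perspectives}\label{s5}
On the Nishimori line, the accuracy of the replica symmetric formula for Ising spins is controlled by the size of the individual couplings, whatever the architecture and the temperature. The worst error has order $\eps\log(1/\eps)$, and a deep Boltzmann machine attains it at its phase transition.

Three questions remain open. First, we have not identified the constant in front of the logarithm. Second, when the variances at a site differ widely, one may expect \eqref{main} to hold with $N^{-1}\Tr S^2$ in place of $\eps$. We have proved only the weaker bound of Remark \ref{frob}. Third, the argument uses the concavity of $\Gamma$, which is a property of the $\pm1$ prior. Priors with a first-order transition would need a different barrier, and presumably have a larger error.

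\begin{thebibliography}{99}\small
\bibitem{ALR} M. Aizenman, J. L. Lebowitz, D. Ruelle, Some rigorous results on the Sherrington--Kirkpatrick spin glass model, \emph{Commun. Math. Phys.} 112 (1987).
\bibitem{ACCM} D. Alberici, F. Camilli, P. Contucci, E. Mingione, The solution of the deep Boltzmann machine on the Nishimori line, \emph{Commun. Math. Phys.} 387 (2021), arXiv:2012.13987.
\bibitem{ACM} D. Alberici, P. Contucci, E. Mingione, Deep Boltzmann machines: rigorous results at arbitrary depth, \emph{Ann. Henri Poincar\'e} 22 (2021).
\bibitem{BaM} J. Barbier, N. Macris, 0-1 phase transitions in sparse spiked matrix estimation, arXiv:1911.05030.
\bibitem{BaMu} A. Basak, S. Mukherjee, Universality of the mean-field for the Potts model, \emph{Probab. Theory Relat. Fields} 168 (2017).
\bibitem{BR} J. K. Behne, G. Reeves, Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity, \emph{AISTATS} (2022), arXiv:2106.11950.
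\bibitem{BZ} P. C. Bellec, C.-H. Zhang, Second-order Stein: SURE for SURE and other applications in high-dimensional inference, \emph{Ann. Statist.} 49 (2021).
\bibitem{BM} J. Boursier, J.-C. Mourrat, Free energy of non-convex multi-species Ising spin glasses with external fields, arXiv:2610.18350.
\bibitem{CIM} H.-B. Chen, V. Issa, J.-C. Mourrat, Free energy of non-convex multi-species spin glasses with centered Ising spins, arXiv:2606.16636.
\bibitem{CMX} H.-B. Chen, J.-C. Mourrat, J. Xia, Statistical inference of finite-rank tensors, \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{CG} P. Contucci, C. Giardin\`a, \emph{Perspectives on Spin Glasses}, Cambridge University Press, 2012.
\bibitem{DM} T. Dominguez, J.-C. Mourrat, \emph{Statistical Mechanics of Mean-Field Disordered Systems: a Hamilton--Jacobi Approach}, EMS Press, 2024.
\bibitem{DH} H. Du, B. Huang, Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature, arXiv:2607.02172.
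\bibitem{EKJ} A. El Alaoui, F. Krzakala, M. I. Jordan, Finite size corrections and likelihood ratio fluctuations in the spiked Wigner model, arXiv:1710.02903.
\bibitem{Guerra} F. Guerra, Sum rules for the free energy in the mean field spin glass model, \emph{Fields Inst. Commun.} 30 (2001).
\bibitem{GKKZ} A. Guionnet, J. Ko, F. Krzakala, L. Zdeborov\'a, Low-rank matrix estimation with inhomogeneous noise, arXiv:2208.05918.
\bibitem{Hachem} W. Hachem, The SK model with a sparse variance profile: free energy and AMP-based magnetization estimation at high temperature, arXiv:2604.25535.
\bibitem{MNC} S. Morita, H. Nishimori, P. Contucci, Griffiths inequalities for the Gaussian spin glass, \emph{J. Phys. A} 37 (2004).
\bibitem{Nishi} H. Nishimori, \emph{Statistical Physics of Spin Glasses and Information Processing: an Introduction}, Oxford University Press, 2001.
\bibitem{OO} M. Okuyama, M. Ohzeki, Gibbs--Bogoliubov inequality on the Nishimori line, \emph{J. Phys. Soc. Jpn.} 92 (2023).
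\bibitem{OOKac} M. Okuyama, M. Ohzeki, Mean-field theory is exact for Ising spin glass models with Kac potential in non-additive limit on Nishimori line, \emph{J. Phys. A} 56 (2023).
\bibitem{Reeves} G. Reeves, Information-theoretic limits for the matrix tensor product, \emph{IEEE J. Sel. Areas Inf. Theory} 1 (2020).
\end{thebibliography}
\end{document}
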